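# Minimum Cut with High Probability in $O(m+n\log^6 n)$ Time, and Faster with Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moseley, Niaparast and Singh used predictions to speed up contraction algorithms for global minimum cut. Gholami and Hajiaghayi have since obtained, without predictions, linear time with constant success probability and $O(m\log n)$ time with high probability. We improve on both results.

First, we find an exact minimum cut of a weighted graph with high probability in $O(m+n\log^6 n)$ time, without predictions. This is optimal for $m\ge n\log^6 n$.

Second, if the false-negative error of a prediction is bounded away from $1/2$ from below, we deterministically contract the graph to $O(\rho+1)$ vertices in $O(m\,\alpha(m,n))$ time, where $\rho$ bounds the false-positive error. Together these results give $O(m\,\alpha(m,n))$ time with high probability at every density, for $\rho$ as large as $m/\log^6 m$.

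## 1. Introduction

Let $G=(V,E,w)$ be a connected undirected loopless multigraph with $n\ge2$ vertices, $m$ edges and positive real weights. A *cut* is a nonempty proper subset $S\subset V$, and $\partial S$ is the set of edges leaving it. For any edge weights $g$, write $g(S)=\sum_{e\in\partial S}g_e$. Let $\lambda=\min_S w(S)$. "With high probability" means with probability at least $1-n^{-c}$, for any fixed $c$.

Following [MNS25], a *prediction* is a vector $p\in[0,1]^E$. Its false-negative and false-positive errors with respect to a minimum cut $S$ are

$$
\eta=\frac1\lambda\sum_{e\in\partial S}(1-p_e)w_e,
\qquad
\rho=\frac1\lambda\sum_{e\notin\partial S}p_ew_e .
$$

### 1.1 Previous results

Moseley, Niaparast and Singh [MNS25, Theorems 1.1 and 1.2] assume that upper bounds $\eta$ and $\rho\ge1$ on the errors are known. Their Boosted Karger algorithm succeeds with probability $\Omega(n^{-2\eta}\rho^{-2(1-\eta)})$. Their recursive algorithm succeeds with probability $\Omega(1/\log n)$ in time

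$$
O\big(\max\{m,\rho^2\}^{1-\eta}\,n^{2\eta}\log n\big). \tag{1}
$$

The best bounds for exact weighted minimum cut do not use predictions:

| Source | Time for high-probability success |
|---|---|
| Karger [Kar00] | $O(m\log^3n)$, or $O(n^2\log n)$ |
| Gawrychowski, Mozes, Weimann [GMW20] | $O(m\log^2n)$ |
| Mukhopadhyay, Nanongkai [MN20] | $O(m\log^2n/\log\log n+n\log^6n)$ |
| Gawrychowski, Mozes, Weimann [GMW21] | $O(m\log n+n^{1+\varepsilon})$ |
| Gholami, Hajiaghayi [GH26] | $O(m\log n)$ |

The last bound comes from $O(\log n)$ repetitions of a linear-time algorithm with constant success probability.

High-probability bounds of the form $O(m+n\operatorname{polylog}n)$ were known for simple unweighted graphs [GNT20, GMW20] and for $(1+\varepsilon)$-approximation with polynomially bounded weights [FdV21]. See also [GH26] for the unweighted case. Deterministically, $O(m\operatorname{polylog}n)$ time is known [HLRW24].

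### 1.2 New results

**Theorem 1 (no predictions).** For every $\delta\in(0,1/2]$, a minimum cut of $G$ can be found with probability at least $1-\delta$ in worst-case time

$$
O\big(m+n\log^4 n\,\log^2(n/\delta)\big).
$$

In particular, $O(m+n\log^6n)$ time suffices for high probability.

Let $\alpha(m,n)$ denote the inverse Ackermann function. It is $O(1)$ once $m\ge n\log^*n$.

**Theorem 2 (deterministic contraction).** Fix $\gamma\in(0,1/2]$. Given $G$, $p$ and $r\ge2$, a deterministic algorithm computes in $O(m\,\alpha(m,n))$ time a partition of $V$ into at most $\lceil 2(r+2)/\gamma\rceil$ parts. Every minimum cut with $\eta\le\frac12-\gamma$ and $\rho\le r$ is a union of parts.

The threshold $1/2$ is best possible for such a partition, and the number of parts is optimal up to an absolute constant factor (Proposition 5).

**Theorem 3 (with predictions).** Fix $\gamma\in(0,1/2]$ and let $r\ge2$ be given. Suppose some minimum cut has $\eta\le\frac12-\gamma$ and $\rho\le r$. Then a minimum cut can be found

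1. with probability at least $1-\delta$ in time $O\big(m\,\alpha(m,n)+r\log^4r\,\log^2(r/\delta)\big)$;
2. deterministically in time $O\big(m\,\alpha(m,n)+r^3\big)$.

Taking $r=\max\{2,m/\log^6m\}$ gives one algorithm that needs no estimate of $\rho$. It runs in $O(m\,\alpha(m,n))$ time and succeeds with high probability whenever $\eta\le\frac12-\gamma$ and $\rho\le m/\log^6m$.

**Comparison with [MNS25].** For graphs without parallel edges, our high-probability time is asymptotically smaller than (1) for every $\eta$ and $\rho$.

- If $\eta\ge1/4$, the expression in (1) is $\Omega((m+n^{5/4})\log n)$. Theorem 1 gives $O(m+n\log^6n)$.
- If $\eta\le1/4$, the expression in (1) is $\Omega((m+\min\{\rho,n\}^2)\log n)$. Theorems 1 and 3 give $O(m\,\alpha(m,n)+\min\{\rho,n\}\log^6n)$.

**Comparison with [GH26].** Theorem 1 improves on $O(m\log n)$ whenever $m=\omega(n\log^5n)$, and it is linear for $m=\Omega(n\log^6n)$. To our knowledge, a linear high-probability bound was not known even for $m=\Theta(n^2)$. Under the stated conditions on the prediction, Theorem 3 improves on $O(m\log n)$ at every density.

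We do not improve on [GH26] when $m=O(n\log^5n)$ and no such prediction is available. Our arithmetic model, stated in Section 2, is also less restrictive than their comparison–addition model.

### 1.3 Method and credit

We follow Karger's framework [Kar00]: sample a sparse skeleton, pack $O(\log n)$ spanning trees in it, and search the cuts that cross one of the trees at most twice. Earlier algorithms process all $m$ edges once per tree. Two observations let us avoid this.

1. After the adjacency lists are sorted once in a suitable order, the exact weight of a near-minimum cut $X$ can be computed from that of another such cut $Y$ in $O(|X\triangle Y|\operatorname{polylog}n)$ time.
2. The search in each tree can be arranged so that it evaluates only near-minimum cuts and moves only $O(n\log^3n)$ vertices across the cut in total.

The use of Monge arrays and the idea behind Lemma 9 come from [MN20]; see also [GMW21]. Lemma 10 rests on a classical three-set cut inequality (see [Lov79]). Incremental evaluation inside a divide-and-conquer Monge search is a folklore technique.

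Theorem 2 adapts Matula's approximation algorithm [Mat93]. We apply it to the weights $(1-p_e)w_e$, which are the rescaled limit of the boosted weights of [MNS25]. We keep its total cost low by ignoring light edges until they are needed.

## 2. Preliminaries

We use a word RAM with random words. Arithmetic and comparisons on weights and predictions take unit time, as does taking the floor of a polynomially bounded number. For integer weights and rational predictions that fit in $O(1)$ words, this is the ordinary word RAM.

We use the following published results.

**(F1) Sparse certificates [NI92a, NI92b].** Let $g$ be nonnegative integer weights on a graph with $n'$ vertices and $m'$ edges, and let $K\ge0$ be an integer. One can compute integer weights $0\le g'\le g$ of total weight at most $Kn'$ such that $g'(S)\ge\min\{g(S),K\}$ for every cut $S$. We call $g'$ a *$K$-certificate*. It can be computed in $O(m'+n'\log n')$ time, and also in $O(n'+m'+\sum_e g_e)$ time. A minimum cut of a graph with real weights can be computed deterministically in $O(m'n'+n'^2\log n')$ time.

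**(F2) Cut counting [KS96].** For every integer $a\ge1$, a connected weighted graph has at most $n^{2a}$ cuts, up to complementation, of weight at most $a$ times the minimum.

**(F3) Tree packing ([Gab95]; see [Kar00, §4]).** Given a connected unweighted multigraph with $m'$ edges, one can compute its minimum cut value $\kappa$, together with $\kappa$ spanning trees that use each edge at most twice in total, in $O(m'\kappa\log n)$ time.

**(F4) Union–find [Tar75].** A sequence of $M\ge n$ operations on $n$ elements takes $O(M\alpha(M,n))$ time. This is also $O(M+n\log n)$.

**Normalization.** Let $\beta$ be the largest number such that the edges of weight at least $\beta$ connect $V$. It can be found in $O(m)$ time [Cam78]. Every cut has an edge of weight at least $\beta$, and some cut has no heavier edge. Hence $\beta\le\lambda\le m\beta$. Put

$$
\bar w_e=\min\{w_e,2m\beta\},\qquad \theta=100m/\beta .
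$$

Then, for all cuts $S$ and edges $e$,

$$
\min\{w(S),2\lambda\}\le\bar w(S)\le w(S),
\qquad m\le\frac{\theta\lambda}{100},
\qquad \theta\bar w_e\le200m^2. \tag{2}
$$

## 3. Deterministic contraction

The procedure $\mathrm{Contract}(u,k,\gamma)$ takes integer weights $0\le u_e\le200m^2$, an integer $k\ge1$ and a constant $\gamma\in(0,1/2]$. It maintains:

- a partition of $V$, initially into singletons;
- a set of *live* edges, initially those with $u_e>0$;
- a power of two $q$, initially the least one that is at least $\max\{1,\sum_eu_e\}$.

A live edge is *active* if $u_e\ge q$. Let $j$ be the current number of parts, and put

$$
W=\sum_{e\text{ live}}u_e,\qquad F=\sum_{e\text{ live}}\min\{u_e,q\}.
$$

While $j>k$ and $W>0$, the procedure does the following. If $F>\gamma W/2$, it halves $q$. Otherwise it performs a *round*:

1. Form the graph on the parts whose edges are the active edges joining distinct parts, with weights $g_e=\lfloor u_e/q\rfloor$. Omit isolated parts.
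2. Compute a $K$-certificate $g'$ for $K=\lfloor(1-\gamma)W/(jq)\rfloor$.
3. Merge the parts at the two ends of every edge with $g'_e<g_e$.
4. Remove from the live set every active edge whose ends now lie in one part.

Every positive-weight edge between distinct parts stays live. So $W$ is always at least the total $u$-weight between distinct parts.

**Lemma 4.**

(a) Suppose that at the start of a round, a cut $S$ is a union of parts and $u(S)\le(1-\gamma)W/j$. Then $S$ is a union of parts after the round.

(b) The procedure terminates after $O(m\gamma^{-2}\log(2/\gamma))$ elementary and union–find operations.

*Proof.* (a) The integer $g(S)$ is at most $u(S)/q$, so it is at most $K$. Thus $g'(S)=g(S)$, and $g'_e=g_e$ for every edge of the round's graph that crosses $S$. No such edge causes a merge.

(b) An active edge that survives a round has $g'_e=g_e$, and hence $u_e\le qg'_e+\min\{u_e,q\}$. An inactive live edge has $u_e=\min\{u_e,q\}$. The live weight after the round is therefore at most

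$$
qKj+F\le(1-\gamma)W+\gamma W/2=(1-\gamma/2)W. \tag{3}
$$

In a round there is at least one active edge, since otherwise $F=W$. Both the number of active edges and $\sum_e g_e$ are at most $W/q$. By (F1), the round costs $O(W/q)$ operations.

No round takes place at the initial value of $q$, because there $F=W$. Consider a step that replaces $q$ by $q/2$, and let $W_q$ be the live weight at that moment. By (3), the rounds between this halving and the next cost $O(\gamma^{-1}W_q/q)$ in total.

Just before this halving, $F>\gamma W_q/2$. There are at most $\gamma W_q/(4q)$ live edges with $u_e>4q/\gamma$, and they contribute at most $\gamma W_q/4$ to $F$. The other live edges contribute more than $\gamma W_q/4$. Hence

$$
\frac{W_q}{q}\le\frac4\gamma\sum_{e\in E:\ 0<u_e\le4q/\gamma}\min\{u_e/q,\,1\}.
$$

Sum this over all halvings. For a fixed edge $e$, the terms with $q\ge u_e$ add up to at most $2$. There are at most $1+\log_2(4/\gamma)$ further terms, each equal to $1$. So all rounds together cost $O(m\gamma^{-2}\log(2/\gamma))$.

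Live edges have weight at least $1$, so $F\le qW$. Thus no halving occurs once $q\le\gamma/2$, and there are $O(\log(2m/\gamma))$ halvings.

Finally, we radix-sort the edges by weight once, in $O(m)$ time. Each edge can then be activated in constant time when $q$ becomes small enough. The value $F$ equals $q$ times the number of active edges plus the inactive weight, so $F$ and $W$ can be maintained within the same bound. ∎

**Proof of Theorem 2.** Run $\mathrm{Contract}(u,k,\gamma)$ with

$$
u_e=\lfloor\theta(1-p_e)\bar w_e\rfloor,\qquad k=\lceil2(r+2)/\gamma\rceil .
$$

Lemma 4(b) and (F4) give the running time.

Let $S$ be a minimum cut with $\eta\le\frac12-\gamma$ and $\rho\le r$. Then $u(S)\le\theta\lambda(\frac12-\gamma)$, and

$$
\sum_e p_e\bar w_e\le\sum_e p_ew_e=(\rho+1-\eta)\lambda\le(r+1)\lambda .
$$

Consider any moment with $j>k$. By (2), each part has $\bar w$-boundary at least $\lambda$. So the $\bar w$-weight between distinct parts is at least $j\lambda/2$. Rounding down loses at most $m\le\theta\lambda$ in total. Therefore

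$$
W\ge\theta\lambda\,(j/2-r-2)\ge\theta\lambda j(1-\gamma)/2>0,
$$

and

$$
(1-\gamma)W/j\ge\theta\lambda(1-\gamma)^2/2\ge\theta\lambda\big(\tfrac12-\gamma\big)\ge u(S).
$$

By Lemma 4(a), $S$ remains a union of parts throughout. Since $W>0$ whenever $j>k$, the procedure ends with $j\le k$.

If the procedure instead ends with $j>k$, then no such $S$ exists, and we return the partition $\{V\}$. ∎

**Proposition 5.** For every $r\ge2$ and $\gamma\in(0,1/2]$, there is an instance in which any partition preserving the cuts specified in Theorem 2 has more than $r/\gamma$ parts. For $\eta=1/2$, as many as $n$ parts can be necessary, even when $\rho=0$.

*Proof.* Take a cycle of $n$ unit-weight edges. Give one edge $e_0$ prediction $1$ and every other edge prediction $2\gamma$. The $n-1$ minimum cuts crossed by $e_0$ have $\eta=\frac12-\gamma$ and $\rho=(n-2)\gamma$. Together they separate every pair of vertices. Take $n=\lfloor r/\gamma\rfloor+2$ for the first claim, and $\gamma=0$ for the second. ∎

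## 4. The skeleton

Sections 4–6 do not use predictions. Put $L=\lceil\ln(2n/\delta)\rceil$. We may assume $L\le m$, since otherwise the deterministic algorithm in (F1) meets the bound of Theorem 1.

The next lemma is Karger's skeleton construction [Kar99, Kar00]. We include a proof to establish the running time for arbitrary weights. It is the only randomized step in the paper.

**Lemma 6.** In $O(m+nL)$ time we can construct an unweighted multigraph $H$ on $V$ with $O(nL)$ edges that has the following property. Let $h$ be its cut function and $\kappa$ its minimum cut value. With probability at least $1-\delta$, we have $\kappa=\Theta(L)$ and, for every cut $S$,

$$
\frac45\min\Big\{\frac{w(S)}\lambda,\,2\Big\}\le\frac{h(S)}\kappa\le\frac54\cdot\frac{w(S)}\lambda . \tag{4}
$$

*Proof.* Let $u_e=\lfloor\theta\bar w_e\rfloor$. By (2), every cut satisfies

$$
0.99\,\theta\bar w(S)\le u(S)\le\theta\bar w(S).
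$$

Let $\lambda_u>0$ be the minimum cut value under $u$.

*Estimating $\lambda_u$.* Run $\mathrm{Contract}(u,1,1/2)$. By Lemma 4(b) and (F4), this takes $O(m+n\log n)$ time. Let $\Lambda$ be the least value of $2W/j$ at the start of a round.

Whenever $j\ge2$, we have $W\ge j\lambda_u/2>0$. Hence $\Lambda\ge\lambda_u$, and the procedure ends with one part. So a fixed minimum cut of $u$ stops being a union of parts in some round. By Lemma 4(a), $\lambda_u>W/(2j)$ at the start of that round. Thus $\lambda_u\le\Lambda<4\lambda_u$.

*Sampling.* Choose an integer power of two $\sigma$, possibly less than $1$, with $7200L\le\sigma\Lambda<14400L$. Independently for each edge, round $\sigma u_e$ up or down to an integer $g_e$ with mean $\sigma u_e$. Let $H$ have as its edge multiplicities a $K$-certificate of $g$, for $K=\lceil2\sigma\Lambda\rceil$. The time and size bounds follow from (F1).

For each cut $S$, the value $g(S)$ is a sum of independent $[0,1]$-valued variables, some of them constant. By the Chernoff bound, it deviates from $\sigma u(S)$ by more than $10\%$ with probability at most $2e^{-\sigma u(S)/300}$.

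We have $\sigma\lambda_u\ge1800L$. Group the cuts by $a=\lfloor u(S)/\lambda_u\rfloor$. By (F2), the probability that any cut deviates by more than $10\%$ is at most

$$
\sum_{a\ge1}2n^{2a+2}e^{-6aL}\le2\sum_{a\ge1}(\delta/64)^a\le\delta .
$$

Suppose that no cut does. Since $K\ge2\sigma\lambda_u\ge1.98\,\sigma\theta\lambda$, we obtain

$$
0.891\,\sigma\theta\min\{w(S),2\lambda\}\le h(S)\le1.1\,\sigma\theta\,w(S).
$$

In particular, $0.891\,\sigma\theta\lambda\le\kappa\le1.1\,\sigma\theta\lambda$, so $\kappa=\Theta(L)$. Since $1.1/0.891<5/4$, inequality (4) follows. ∎

In Sections 5 and 6 we assume that the event in Lemma 6 holds. Call a cut $S$ **tight** if $h(S)\le\frac54\kappa$, and **small** if $h(S)\le2\kappa$. We use two consequences of (4).

- **(P1)** Every minimum cut of $G$ is tight.
- **(P2)** If $S$ is tight and $w(S')\le w(S)$, then $S'$ is small.

Property (P1) is immediate. For (P2), the left inequality of (4) gives $w(S)\le\frac{25}{16}\lambda$. The right inequality then gives $h(S')\le\frac{125}{64}\kappa<2\kappa$.

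## 5. Exact weights of small cuts

A *cursor* stores a set $X\subseteq V$, initially empty. It supports two operations:

- *toggle* a vertex, changing its membership in $X$;
- *evaluate*, which returns the exact weight $w(X)$ and is allowed only when $X$ is a small cut.

**Lemma 7.** After $O(m+n\kappa)$ preprocessing, any sequence of $t$ cursor operations takes $O(t\kappa\log n)$ time.

*Proof.* Number the vertices $1,\dots,n$ in preorder of an arbitrary spanning tree $T_0$ of $H$. Radix-sort all adjacency lists of $G$ in this order, merge parallel edges, and store prefix sums. For any $v$ and $i$, a binary search now returns in $O(\log n)$ time the total weight $\pi_v(i)$ of the edges from $v$ to $\{1,\dots,i\}$.

Let $x$ be the indicator vector of $X$, and put $x_{n+1}=0$. Call $i\le n$ a *breakpoint* if $x_i\ne x_{i+1}$. We maintain $x$ and an unordered doubly linked list of its breakpoints. A toggle takes constant time.

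The paths in $T_0$ between consecutive vertices of the preorder use each tree edge at most twice in total. For each breakpoint $i<n$, the path from $i$ to $i+1$ crosses $X$. So a small cut has at most $2h(X)+1\le4\kappa+1$ breakpoints.

Let $\Delta$ be the weighted Laplacian of $G$, so that $w(X)=x^{\mathsf T}\Delta x$. For every vertex $v$,

$$
(\Delta x)_v=x_v\pi_v(n)-\sum_{i\text{ breakpoint}}(x_i-x_{i+1})\,\pi_v(i).
$$

When $X$ is small or empty, this can be computed in $O(\kappa\log n)$ time.

Let $Y$ be the set evaluated most recently, with indicator vector $y$. Initially $Y=\emptyset$ and $w(Y)=0$. We keep $w(Y)$, the breakpoints of $y$ with their signs, and the list of vertices toggled since that evaluation. Because $\Delta$ is symmetric,

$$
w(X)-w(Y)=(x-y)^{\mathsf T}\Delta(x+y)
=\sum_{v\in X\triangle Y}(x_v-y_v)\big((\Delta x)_v+(\Delta y)_v\big).
$$

Each summand costs $O(\kappa\log n)$ and is charged to a toggle made since the last evaluation. Saving the breakpoints of $X$ costs a further $O(\kappa)$. ∎

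The sets visited between evaluations need not be small. Also, toggling commutes with complementation, and $w$ and $h$ are invariant under it. We may therefore regard the cursor as standing at either $X$ or $V\setminus X$. In particular, $\emptyset$ and $V$ are the same position.

From now on, the edges of $G$ are accessed only through the cursor.

## 6. Searching one tree

**Proposition 8.** Let $T$ be a spanning tree of $H$. Using $O(n\log^3n)$ cursor operations and $O(n\kappa\log n+n\log^3n)$ additional time, we can evaluate a collection of cuts with the following property. If some minimum cut of $G$ is crossed by at most two edges of $T$, then some evaluated cut has weight $\lambda$. The cursor starts and ends at $\emptyset$.

The rest of this section proves the proposition.

Root $T$ arbitrarily. For a non-root vertex $v$, let $D_v$ be its set of descendants, including $v$. Call $D_v$ and $V\setminus D_v$ *branches*. They are the two sides of the edge from $v$ to its parent.

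Every branch is a cyclic interval in the preorder of $T$. This order is unrelated to the one used inside the cursor.

View the $O(n\kappa)$ edges of $H$ as points in an $n\times n$ grid indexed by the preorder of $T$. A standard range-counting structure, such as a persistent segment tree, is built in $O(n\kappa\log n)$ time. It returns in $O(\log n)$ time the number $h(A,B)$ of $H$-edges between disjoint sets $A$ and $B$, each a union of $O(1)$ intervals. In particular, we can test in $O(\log n)$ time whether a branch, or a union of two branches, is tight or small.

### 6.1 Two properties of tight cuts

For a branch $A$, let $N=h(A)\ge1$. List the outer endpoints of the $H$-edges leaving $A$ in preorder, with multiplicity, as $z_1,\dots,z_N$. The *witnesses* of $A$ are

$$
z_{\lceil N/3\rceil},\qquad z_{\lceil2N/3\rceil},\qquad z_N .
$$

Binary search with range counting finds the witnesses of all branches in $O(n\log^2n)$ time.

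**Lemma 9.** If $A$ and $B$ are disjoint branches and $A\cup B$ is a tight cut, then $B$ contains a witness of $A$.

*Proof.* Since $h(A),h(B)\ge\kappa$,

$$
2h(A,B)=h(A)+h(B)-h(A\cup B)\ge h(A)-\kappa/4\ge\tfrac34h(A).
$$

So more than $N/3$ of the $z_i$ lie in $B$. Their indices are cyclically consecutive, because $B$ is a cyclic interval. A cyclic run that avoids the three witness indices has length at most $\lceil N/3\rceil-1<N/3$. ∎

**Lemma 10.** There are no three tight cuts $S_1,S_2,S_3$ that share a vertex and are such that each contains a vertex lying in neither of the other two.

*Proof.* Suppose there are. Label each vertex by its membership vector in $\{0,1\}^3$. Let $U_1,\dots,U_4$ be the classes with the odd-parity labels $100$, $010$, $001$ and $111$. They are nonempty and disjoint, so each is a cut.

An edge contributes the Hamming distance between its endpoint labels to $\sum_i h(S_i)$. Its contribution to $\sum_i h(U_i)$ is $0$ if the labels are equal, and otherwise is the number of its endpoints with odd parity. Two distinct odd-parity labels have distance $2$. So the second contribution never exceeds the first, and

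$$
4\kappa\le\sum_{i=1}^4h(U_i)\le\sum_{i=1}^3h(S_i)\le\tfrac{15}4\kappa .
$$

This is a contradiction. ∎

### 6.2 Arrays

An *array* consists of two chains of branches,

$$
A_1\subsetneq\dots\subsetneq A_a\quad\text{(rows)},\qquad
B_1\subsetneq\dots\subsetneq B_b\quad\text{(columns)},
$$

with $A_a\cap B_b=\emptyset$ and $A_a\cup B_b\ne V$. Its *entries* are the cuts $A_i\cup B_j$. Its *first entry* is $A_1\cup B_1$, and its *spread* is

$$
s=1+|A_a\setminus A_1|+|B_b\setminus B_1| .
$$

Note that $a+b\le s+1$.

To *prune* an array is to delete every row and every column that contains no tight entry. All tight entries survive pruning. So every remaining row and column still contains one.

**Lemma 11.**

(a) An array can be pruned in $O((a+b)\log^2n)$ time, without using the cursor.

(b) Suppose the cursor is at the first entry of a nonempty pruned array of spread $s$. We can evaluate an entry of least $w$-weight and return the cursor to the first entry, using $O(s\log n)$ cursor operations and $O(s\log n+(a+b)\log^2n)$ additional time.

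*Proof.* Let $f$ be $h$ or $w$, and put $M(i,j)=f(A_i\cup B_j)$. For $i<i'$ and $j<j'$, submodularity of cut functions gives the Monge inequality

$$
M(i,j)+M(i',j')\le M(i,j')+M(i',j).
$$

Hence the column $c(i)$ of the leftmost minimum in row $i$ is nondecreasing in $i$.

Put $c(0)=1$, and put $c(i)=b$ for $i>a$. For $t=\lfloor\log_2a\rfloor,\dots,0$, make the following pass. Take the rows $i$ that are odd multiples of $2^t$, in increasing order. For each, find $c(i)$ by scanning the columns from $c(i-2^t)$ to $c(i+2^t)$. Both limits are already known. A pass visits $O(a+b)$ entries, and neither the row index nor the column index decreases during it.

(a) Apply this procedure with $f=h$ to the array and to its transpose. This gives all row and column minima of $h$, which determine what to delete.

(b) Apply the procedure with $f=w$, moving the cursor through the visited entries but evaluating only the small ones. Each row contains a tight entry. By (P2), every entry of least $w$-weight in that row is small. So skipping the entries that are not small does not change any $c(i)$.

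Within a pass, the visited sets increase under inclusion and lie between $A_1\cup B_1$ and $A_a\cup B_b$. The pass and the return to the first entry therefore take at most $2s$ toggles and $O(a+b)=O(s)$ evaluations. The vertices toggled between two consecutive entries form $O(1)$ preorder intervals, so they can be listed directly. There are $O(\log n)$ passes. ∎

### 6.3 Rank paths

The *rank* of a non-root vertex $v$ is $\lfloor\log_2|D_v|\rfloor$. A vertex has at most one child of its own rank. So the non-root vertices split into maximal vertical paths of constant rank, which we call *rank paths*.

For a rank path $P$, let $D_P$ be the descendant set of its top vertex. The only vertices of $D_P$ with rank at least that of $P$ are those of $P$ itself. This gives three facts.

- **(R1)** If $P\ne Q$, $\operatorname{rank}P\le\operatorname{rank}Q$ and $y\in Q$, then $y\notin D_P$. Hence either $D_P\subseteq D_y$ or $D_P\cap D_y=\emptyset$.
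- **(R2)** Distinct paths of the same rank have disjoint sets $D_P$. Hence $\sum_Q|D_Q|=O(n\log n)$.
- **(R3)** A vertex lies in $D_P$ for $O(\log n)$ rank paths $P$. They can be listed in $O(\log n)$ time by climbing from path to path.

A cut crossed by at most two edges of $T$ is determined, up to complementation, by the lower endpoints of those edges. We distinguish three types. For each type we spend $O(|D_Q|\log^2n)$ cursor operations per rank path $Q$, starting and ending at $\emptyset$.

**Type 1: one tree edge.** For each $Q$, move the cursor through the sets $D_y$, $y\in Q$, from bottom to top, and evaluate the small ones. Then return to $\emptyset$. This takes $O(|D_Q|)$ operations.

**Type 2: two tree edges whose lower endpoints lie on the same path $Q$.** The cut is $D_x\cup(V\setminus D_y)$, with $x$ below $y$.

Halve $Q$ recursively. For each subpath $R$ in the recursion with at least two vertices, form an array. Its rows are the sets $D_x$ for $x$ in the lower half of $R$. Its columns are the sets $V\setminus D_y$ for $y$ in the upper half. Every cut of type 2 is an entry of one of these arrays. Over all $Q$, the arrays have $O(n\log n)$ rows and columns. Prune and search each of them by Lemma 11.

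Let $Z_R=D_{\operatorname{top}(R)}\setminus D_{\operatorname{bottom}(R)}$. The complement of every entry of the array for $R$ is a nonempty subset of $Z_R$. So the pruned array has spread at most $|Z_R|$, and its first entry is at most $|Z_R|$ toggles away from the position $\emptyset$.

At each depth of the recursion, the sets $Z_R$ are disjoint subsets of $D_Q$. The total is therefore $O(|D_Q|\log^2n)$ operations.

**Type 3: lower endpoints $x\in P$ and $y\in Q$, where $P\ne Q$ and $\operatorname{rank}P\le\operatorname{rank}Q$.** The path $Q$ defines two chains of branches, $\{D_y:y\in Q\}$ and $\{V\setminus D_y:y\in Q\}$. For each such pair $P,Q$ and each of the two chains $\mathcal B$ of $Q$, define an array as follows.

- Its rows are the sets $D_x$, $x\in P$, such that $D_Q$ contains $x$ or a witness of $D_x$.
- Its columns are the sets $B\in\mathcal B$ that are disjoint from $D_P$ and have a witness in $D_P$.

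We ignore the array if it has no rows or no columns. A row and a column are disjoint sides of different tree edges, so their union is not $V$.

By (R3), each branch occurs as a row or column $O(\log n)$ times. All $O(n\log n)$ occurrences can be generated and sorted into arrays in $O(n\log^2n)$ time.

*Every tight cut of type 3 is an entry, up to complementation.* By (R1), one of $D_y$ and $V\setminus D_y$ is disjoint from $D_P$. Call it $B$. The cut is then $D_x\cup B$.

By Lemma 9, the set $D_x\subseteq D_P$ contains a witness of $B$, so $B$ is a column. If $B=D_y$, then Lemma 9 shows that $D_y\subseteq D_Q$ contains a witness of $D_x$. If $B=V\setminus D_y$, then $x\in D_y\subseteq D_Q$. In both cases $D_x$ is a row.

Prune all these arrays. It remains to bound the cursor movement needed to search them.

### 6.4 Cursor movement for type 3

Fix $Q$, one of its two chains $B_1\subsetneq\dots\subsetneq B_b$, and a rank $i\le\operatorname{rank}Q$. Note that $B_b\setminus B_1\subseteq D_Q$.

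Let $\mathcal P$ be the set of rank-$i$ paths whose pruned array with this chain is nonempty. For $P\in\mathcal P$, let $B_{\ell(P)}$ and $B_{t(P)}$ be the first and last columns of that pruned array.

**Lemma 12.** We have

$$
\sum_{P\in\mathcal P}|B_{t(P)}\setminus B_{\ell(P)}|\le2|D_Q|
\qquad\text{and}\qquad
\sum_{P\in\mathcal P}|D_P|\le5|D_Q| .
$$

*Proof.* We first show the following.

$(*)$ For each $j$, at most two paths $P\in\mathcal P$ satisfy both $\ell(P)\le j$ and $D_P\cap B_j=\emptyset$.

Suppose that $P_1,P_2,P_3$ all do. For $a=1,2,3$, choose a tight entry $S_a=A_a\cup B_{\ell(P_a)}$ in the first column of the pruned array of $P_a$. Here $\emptyset\ne A_a\subseteq D_{P_a}$.

All three cuts contain the nonempty set $B_1$. The sets $A_a$ are pairwise disjoint by (R2). They are also disjoint from $B_j$, which contains all three chosen columns. So each $A_a$ is disjoint from the other two cuts. This contradicts Lemma 10 and proves $(*)$.

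A vertex of $B_j\setminus B_{j-1}$ is counted in the first sum only for paths with $\ell(P)<j\le t(P)$. For such a path, $D_P$ is disjoint from $B_{t(P)}\supseteq B_j$. By $(*)$, the vertex is counted at most twice. This proves the first bound.

For the second bound, the paths with $D_P\subseteq D_Q$ contribute at most $|D_Q|$, by (R2). By (R1), any other $P\in\mathcal P$ has $D_P\cap D_Q=\emptyset$. Then $D_P$ is contained in every set $V\setminus D_y$ with $y\in Q$. Since the array of $P$ has a column, the fixed chain must be $\{D_y:y\in Q\}$, and so $B_b=D_Q$. By $(*)$ with $j=b$, there are at most two such paths. Each has $|D_P|<2^{i+1}\le2|D_Q|$. ∎

Now sweep the cursor through $B_1,\dots,B_b$, starting and ending at the position $\emptyset$. Each $B_j$, or its complement, lies in $D_Q$. So the sweep takes $O(|D_Q|)$ toggles.

On reaching $B_j$, make a detour for each $P\in\mathcal P$ with $\ell(P)=j$:

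1. Move to the first entry of the pruned array of $P$, using at most $|D_P|$ toggles.
2. Search that array by Lemma 11(b).
3. Return to $B_j$.

The pruned array has spread at most $|D_P|+|B_{t(P)}\setminus B_{\ell(P)}|$. By Lemma 12, all detours together take $O(|D_Q|\log n)$ operations. There are two chains and $O(\log n)$ ranks, so type 3 costs $O(|D_Q|\log^2n)$ operations for $Q$.

**Proof of Proposition 8.** By (R2), the three types together use $O(n\log^3n)$ cursor operations. The arrays have $O(n\log n)$ rows and columns in total. By Lemma 11, the remaining work takes $O(n\log^3n)$ time, apart from building the range-counting structure.

Let $S$ be a minimum cut of $G$ crossed by at most two edges of $T$. By (P1), it is tight. If it has type 1, it is evaluated. Otherwise it is, up to complementation, an entry of some array, and it survives pruning. Lemma 11(b) then evaluates an entry of that array with weight at most $w(S)=\lambda$. Every entry is a cut, so this weight equals $\lambda$. ∎

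## 7. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** The algorithm is as follows.

1. Construct $H$ by Lemma 6.
2. Compute $\kappa$ and $\kappa$ spanning trees of $H$ by (F3).
3. Build one cursor by Lemma 7.
4. Apply Proposition 8 to each tree, using the same cursor throughout.
5. Return the lightest cut evaluated.

We record the best cut by its tree and its one or two tree edges, and reconstruct it at the end in $O(n)$ time.

Suppose the event in Lemma 6 holds, and let $S$ be a minimum cut of $G$. By (P1), $h(S)\le\frac54\kappa$. Each edge of $H$ lies in at most two of the $\kappa$ trees, so on average a tree crosses $S$ at most $5/2$ times. Some tree therefore crosses it at most twice. By Proposition 8, the output is a minimum cut.

Steps 1–3 take $O(m+nL^2\log n)$ time. For each tree, step 4 makes $O(n\log^3n)$ cursor operations at amortized cost $O(\kappa\log n)$ each, and this dominates the other work for that tree. There are $\kappa=\Theta(L)$ trees. The total time is

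$$
O(m+nL^2\log^4n).
$$

If $H$ is disconnected, a step is undefined, or this time bound is exceeded, we stop and return an arbitrary cut. None of these happens on the event of Lemma 6. So the time bound holds in the worst case, and the failure probability is at most $\delta$. ∎

**Proof of Theorem 3.** Compute the partition of Theorem 2. Contract its parts, delete loops and merge parallel edges, which takes $O(m)$ further time. The resulting graph has $O(r)$ vertices and at most $m$ edges.

Each of its cuts is a cut of $G$ of the same weight. By hypothesis and Theorem 2, one of them has weight $\lambda$. Applying Theorem 1 to this graph proves part 1. The graph has $O(r^2)$ edges, so the deterministic algorithm in (F1) takes $O(r^3)$ time on it. This proves part 2. ∎
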